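\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\Ub}{U_q(\mathfrak{b})}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\hU}{\widehat{U}^-}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Prefundamental representations for all affine types]
{Unipotent quantum coordinate ring and prefundamental representations for all affine types}
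\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quantum affine algebra, prefundamental representation, unipotent quantum coordinate ring}
\subjclass[2020]{17B37, 17B67}

\begin{abstract}
For every untwisted or twisted affine type and every node $r$, we realize the prefundamental representations $L^\pm_{r,a}$ on the unipotent quantum coordinate ring of the translation by $-\omega_r$. Such a realization was known only for (co)minuscule $r$. The generators $e_i$ with $i\neq0$ act by $q$-derivations, and $e_0$ acts by a $q$-derivation plus multiplication by an explicit element. The same formulas realize each simple module whose highest $\ell$-weight, or its inverse, is polynomial. Up to a one-dimensional factor, they also give every simple module in the category $\mc O$ as the socle of a module on the ring of a translation.
\end{abstract}

\maketitle

\section{Introduction}

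Let $\g$ be an affine Kac--Moody algebra with simple roots $\alpha_0,\dots,\alpha_n$, put $I=\{1,\dots,n\}$, and let $\Ub$ be the Borel subalgebra of $U_q(\g)$. A category $\mc O$ of $\Ub$-modules was defined by Hernandez and Jimbo \cite{HJ} for untwisted $\g$ and by Wang \cite{Wa} for twisted $\g$. Its simple objects $L(\Psi)$ are labelled by tuples $\Psi=(\Psi_i(z))_{i\in I}$ of rational functions. The prefundamental representations $L^\pm_{r,a}$ are those with
\[
\Psi_r(z)=(1-az)^{\pm1},\qquad \Psi_i(z)=1\quad(i\neq r).
\]
They are the building blocks of $\mc O$, and they underlie the generalized Baxter relations \cite{FH}.

Let $\omega_r$ be the $r$-th fundamental element of the translation lattice of the extended affine Weyl group, and let $U_q^-(\omega_r)\subset U_q^-(\g)$ be the unipotent quantum coordinate ring of $t_{-\omega_r}$. Jang, Kwon and Park \cite{JKP1} realized $L^\pm_{r,a}$ on $U_q^-(\omega_r)$ for minuscule $r$ in types $A_n^{(1)}$ and $D_n^{(1)}$. There $e_i$ acts by the $q$-derivation $e_i'$ for $i\in I$, and $e_0$ acts by multiplication by a root vector. They later covered all cominuscule nodes of untwisted types \cite{JKP2}, and Jang \cite{Ja} covered one node in each of the types $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$. At the other nodes the characters still agree, but the known action of $e_0$ does not give $L^\pm_{r,a}$ in general \cite{JKP2}. A realization at every node of every untwisted type was expected in \cite[Section 4.4]{JKP1} and left open in \cite{JKP2}. In particular, no node of $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $A_{2n}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$ is covered by these works.

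In this paper we solve the problem for all affine types and all nodes, as a special case of a construction for all dominant $\lambda=\sum_i\lambda_i\omega_i$. Let $U_q^-(\lambda)$ be the ring of $t_{-\lambda}$. To each tuple $P=(P_i(z))_{i\in I}$ of polynomials with $P_i(0)=1$ and $\deg P_i\le\lambda_i$ we attach an element $\sx_P\in U_q^-(\lambda)$. For two such tuples $P,R$ we show that
\begin{equation}\label{eq:intro}
\se_i(u)=e_i'(u)\quad(i\in I),\qquad
\se_0(u)=e_0'(u)+k_0uk_0^{-1}\,\sx_P-\sx_R\,u
\end{equation}
define a $\Ub$-module $U_q^-(\lambda)_{P,R}$ on $U_q^-(\lambda)$. Its socle is $L(P/R)$, so every simple object of $\mc O$ arises in this way, up to a one-dimensional factor. If $\deg P_i=\lambda_i$ for all $i$, then
\begin{equation}\label{eq:intro2}
U_q^-(\lambda)_{P,1}\cong L(P),\qquad U_q^-(\lambda)_{1,P}\cong L(P^{-1}).
\end{equation}
For $\lambda=\omega_r$ these are $L^+_{r,a}$ and $L^-_{r,a}$. Furthermore, no element other than the $\sx_P$ can be used for a one-sided action of this shape. At a (co)minuscule node, $e_0'$ vanishes on $U_q^-(\omega_r)$ and $\sx_P$ is a root vector, so \eqref{eq:intro} reduces to the actions in \cite{JKP1,JKP2,Ja}.

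The main idea is that \eqref{eq:intro} is the action by $q$-derivations on the subspace $\Gamma_R^{-1}U_q^-(\lambda)\Gamma_P$ of a completion of $U_q^-(\g)$, where $\Gamma_P$ is an exponential of imaginary root vectors. The Serre relations then need no verification. Conjugation by $\Gamma_P$ multiplies a Drinfeld current by $P_i(z)$. Reading this polynomial from its top coefficient, we factor the conjugation into the braid automorphism of $t_{-\lambda}$ and a unitriangular map (Lemma \ref{lem:key}). This gives both $\sx_P\in U_q^-(\lambda)$ and the simplicity in \eqref{eq:intro2}.

Several ingredients come from earlier work. Up to an anti-involution and normalization, the $\Gamma_P$ are the T-series of Frenkel and Hernandez \cite{FH}. Their conjugation action on currents is used by Zhang \cite{Zh}, and the finiteness of $\sx_P$ is analogous to the polynomiality of his Theta series. The subalgebra $\tU$ of Section \ref{subsec:der} is the one used in \cite{JKP2}, following Lusztig. Negu\c{t} \cite{Ne1,Ne2} constructed the simple modules as quotients of shuffle algebras by the kernel of a pairing (see \cite{NW} for twisted types), and used shift automorphisms to prove the character formula of Mukhin and Young \cite{MY}. Unlike \cite{JKP1,JKP2,Ja}, we do not need that formula, and we obtain another proof of it.

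Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:UQCR} constructs the modules $U_q^-(\lambda)_{P,R}$ (Theorem \ref{thm:main-1}). Section \ref{sec:real} identifies them (Theorem \ref{thm:main-2}) and proves the uniqueness of the action (Theorem \ref{thm:main-3}). Section \ref{sec:explicit} describes $\sx_P$ in the prefundamental case, with examples in types $A_1^{(1)}$, $C_2^{(1)}$ and $A_2^{(2)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $\g$ be of arbitrary affine type. We number the nodes as in \cite{Kac}, except that the order is reversed in type $A_{2n}^{(2)}$. The null root is then $\delta=\alpha_0+\theta$ with $\theta=\sum_{i\in I}n_i\alpha_i$. Let $Q$ be the root lattice and $\mathring Q=\bigoplus_{i\in I}\Z\alpha_i$, with positive cones $Q_+$ and $\mathring Q_+$. Let $\Delta^\pm$ be the sets of positive and negative roots. The invariant form is normalized by $\min_i(\alpha_i,\alpha_i)=2$. Each $\beta\in Q$ is uniquely $\ov\beta+k\delta$ with $\ov\beta\in\mathring Q$ and $k\in\Z$. We call $\ov\beta$ the \emph{classical part} and $k$ the \emph{degree} of $\beta$.

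For $i\in I$, let $d_i$ be the least positive integer such that $\alpha_i+d_i\delta$ is a root. The roots with classical part $\alpha_i$ are $\alpha_i+md_i\delta$ $(m\in\Z)$, and $d_i=1$ in untwisted types. Define $\omega_i\in{\rm Hom}(Q,\Z)$ by $\langle\omega_i,\alpha_j\rangle=d_i\delta_{ij}$ for $j\in I$ and $\langle\omega_i,\delta\rangle=0$. Put $\Lambda=\bigoplus_i\Z\omega_i$ and $\Lambda_+=\bigoplus_i\Z_+\omega_i$, where $\Z_+=\Z_{\ge0}$, and write $\lambda=\sum_i\lambda_i\omega_i$.

The extended affine Weyl group is $\widetilde W=W\rtimes\mc T$, where $W$ is the Weyl group and $\mc T$ consists of diagram automorphisms. It contains the translations $t_\lambda(\beta)=\beta-\langle\lambda,\beta\rangle\delta$ for $\lambda\in\Lambda$. The lengths of the $t_\lambda$ with $\lambda\in\Lambda_+$ are additive in $\lambda$, and so are those of the $t_{-\lambda}$. For $w\in\widetilde W$ put $\Delta^+(w)=\Delta^+\cap w\Delta^-$. Then
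\begin{equation}\label{eq:inv}
\Delta^+(t_{-\lambda})=\{\,\ov\beta+k\delta\in\Delta^+\mid 0\le k<\langle\lambda,\ov\beta\rangle\,\}\qquad(\lambda\in\Lambda_+).
\end{equation}

\subsection{Quantum affine algebra}
Let $\bk=\C(q)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The $\bk$-algebra $U=U_q(\g)$ has commuting invertible generators $k_i$ and generators $e_i,f_i$ $(0\le i\le n)$, subject to the quantum Serre relations and
\[
k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j,\qquad k_if_jk_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.
\]
For $\beta=\sum m_i\alpha_i$ put $k_\beta=\prod k_i^{m_i}$. The central element $C=k_\delta$ is not specialized in $U$. Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. The algebra $U$ is $Q$-graded, and \emph{homogeneous} refers to this grading. The \emph{classical weight} and the \emph{degree} of a homogeneous element are the classical part and the degree of its weight. Let $*$ be the $\bk$-linear anti-involution that fixes $e_i,f_i$ and inverts $k_i$.

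Let $T_w$ $(w\in\widetilde W)$ be the automorphisms built from Lusztig's $T_i=T''_{i,1}$ and the diagram automorphisms. Thus $T_w(k_\beta)=k_{w\beta}$, $T_i(e_i)=-f_ik_i$ and $T_i(f_i)=-k_i^{-1}e_i$. We use the following facts; see \cite[Chapters 37--40]{Lu} and \cite[Remarks 2.3, 2.4]{Da2}.
\begin{itemize}
\item[(T1)] We have $*\,T_w\,*=T_{w^{-1}}^{-1}$. If $w\alpha_i\in\Delta^+$, then $T_w(e_i)\in U^+$ and $T_w(f_i)\in U^-$. If $w\alpha_i=\alpha_j$, then $T_w(f_i)=f_j$.
\item[(T2)] With $U^+[i]=U^+\cap T_i^{-1}(U^+)$, we have $U^+=\bk[e_i]\,U^+[i]=U^+[i]\,\bk[e_i]$.
\item[(T3)] The $\C[q]_{(q-1)}$-subalgebra generated by the $f_i$ is a lattice in $U^-$, and it specializes at $q=1$ to the enveloping algebra of $\bigoplus_{\beta\in\Delta^+}\g_{-\beta}$. If $w\alpha_i\in\Delta^+$, then $T_w(f_i)$ lies in this lattice and specializes to a non-zero vector of $\g_{-w\alpha_i}$.
\end{itemize}

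For signs $o(i)$ $(i\in I)$ and $m\in\Z$, put
\[
x^+_{i,m}=o(i)^mT_{t_{\omega_i}}^{-m}(e_i),\qquad x^-_{i,m}=o(i)^mT_{t_{\omega_i}}^{m}(f_i).
\]
These have weight $\pm\alpha_i+md_i\delta$. For $l\neq0$ let $I_l=\{\,i\in I\mid d_i\text{ divides }l\,\}$. The next result is part of the Drinfeld realization, due to Beck \cite{Be} in untwisted types and to Damiani \cite{Da1} in general; see \cite[Definitions 3.1, 4.1 and Remarks 3.6, 3.7]{Da2}.

\begin{thm}\label{thm:Dr}
For a suitable choice of the signs $o(i)$, there are elements $H_{i,l}$ $(l\neq0,\ i\in I_l)$ of weight $l\delta$, lying in $U^+$ for $l>0$ and in $U^-$ for $l<0$, such that
\begin{enumerate}
\item $[H_{i,l},H_{j,l'}]=0$ if $ll'>0$;
\item $[H_{i,l},x^\pm_{j,m}]=\pm b_{ij}(l)\,C^{(l\mp|l|)/2}\,x^\pm_{j,m+l/d_j}$ if $j\in I_l$, and $[H_{i,l},x^\pm_{j,m}]=0$ otherwise;
\item the matrix $(b_{ij}(l))_{i,j\in I_l}$ over $\bk$ is invertible.
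\end{enumerate}
\end{thm}

Part (3) is read off from the formula for $b_{ij}(l)$ in \cite[Definition 3.1]{Da2}. At $q=1$ the matrix is a principal submatrix of the finite Cartan matrix, except that in type $A_{2n}^{(2)}$ one diagonal entry may be $6$ instead of $2$. The braid operators in \cite{Be,Da2} differ from $T_i$ by signs on weight spaces, and this only changes the $o(i)$. We fix $o(i)$ as in the theorem.

\subsection{Category $\mc O$}
Let $\Ub$ be the subalgebra generated by the $e_i$ and $k_i^{\pm1}$. It is a Hopf algebra with $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$ and $\Delta(k_i)=k_i\otimes k_i$. On all $\Ub$-modules, $C$ is assumed to act as $1$. A module lies in $\mc O$ if the $k_i$ $(i\in I)$ act diagonalizably with finite-dimensional weight spaces, and the weights lie in finitely many translates of the cone $-\mathring Q_+$.

Up to powers of $C^{1/2}$, the Drinfeld--Cartan generators of $\Ub$ are
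\begin{equation}\label{eq:psi}
\psi^+_{i,0}=k_i,\qquad \psi^+_{i,m}=(q_i-q_i^{-1})[e_i,x^-_{i,m}]\quad(m>0).
\end{equation}
A non-zero vector $v$ is a \emph{highest $\ell$-weight vector} of $\ell$-weight $\Psi=(\sum_m\Psi_{i,m}z^m)_{i\in I}$ if $e_iv=0$ and $\psi^+_{i,m}v=\Psi_{i,m}v$ for all $i\in I$ and $m\ge0$. (In twisted types the $i$-th series is often written in the variable $z^{d_i}$.) We use the following facts from \cite[Section 3]{HJ} and \cite{Wa}.
\begin{itemize}
\item[(O1)] For such $v$, the module $\Ub v$ is the direct sum of $\bk v$ and weight spaces of strictly lower weight. Its unique simple quotient $L(\Psi)$ depends only on $\Psi$.
\item[(O2)] The simple objects of $\mc O$ are the $L(\Psi)$ with all $\Psi_i(z)$ rational.
\end{itemize}
Tensoring with a one-dimensional module, we may assume that $\Psi$ lies in the group $\mc G=(1+z\bk[[z]])^I$. Let $\mc P\subset\mc G$ be the set of tuples of polynomials. For $P\in\mc P$ put $\deg P=\sum_i(\deg P_i)\,\omega_i$, and let
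\[
\mc P_\lambda=\{\,P\in\mc P\mid\lambda-\deg P\in\Lambda_+\,\}.
\]
For $r\in I$ and $a\in\bk^\times$, let $P^{r,a}$ have $r$-th entry $1-az$ and all other entries $1$. Then $L^\pm_{r,a}=L((P^{r,a})^{\pm1})$.

\section{Unipotent quantum coordinate ring}\label{sec:UQCR}

\subsection{$q$-derivations}\label{subsec:der}
For a graded subspace $V\subset U$, let $V[d]$ be its part of degree $d$, and put
\[
V^{\downarrow}=\bigcup_{d'}\prod_{d\le d'}V[d],\qquad V^{\uparrow}=\bigcup_{d'}\prod_{d\ge d'}V[d].
\]
These are algebras if $V$ is a subalgebra. Put $\hU=(U^-)^{\downarrow}$, and let $\vep:\hU\to\bk$ be the constant term, that is, the component of weight $0\in Q$.

For $0\le i\le n$, the $q$-derivation $e_i'$ of $U^-$ is defined by $e_i'(f_j)=\delta_{ij}$ and
\begin{equation}\label{eq:Leibniz}
e_i'(uv)=e_i'(u)\,v+k_iuk_i^{-1}\,e_i'(v).
\end{equation}
We have $\ker e_i'=U^-\cap T_i(U^-)$ \cite[38.1.6]{Lu}. The $e_i'$ satisfy the quantum Serre relations \cite[Section 3.4]{Kas}. Hence
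\[
\rho(e_i)u=e_i'(u),\qquad\rho(k_i)u=k_iuk_i^{-1}
\]
define a representation $\rho$ of $\Ub$ on $\hU$, which makes $\hU$ a module algebra. By the non-degeneracy of Kashiwara's form \cite[Section 3.4]{Kas},
\begin{equation}\label{eq:perfect}
\text{the pairing $U^+_\beta\times U^-_{-\beta}\to\bk$, $(b,u)\mapsto\rho(b)u$, is perfect for all $\beta\in Q_+$.}
\end{equation}
In particular, for every non-zero $v\in\hU$ there is $b\in U^+$ with $\vep(\rho(b)v)\neq0$.

Put $E_i=-(q_i-q_i^{-1})k_ie_i$. These elements generate the algebra $\tU^+=\bigoplus_\beta k_\beta U^+_\beta$. By \cite[Lemma 3.4.1]{Kas}, there is a linear map $e_i'':U^-\to U^-$ such that
\begin{equation}\label{eq:boson}
E_iu=k_iuk_i^{-1}E_i+e_i'(u)-k_i^2\,e_i''(u)\qquad(u\in U^-).
\end{equation}
Let $K=\bk[k_0^2,\dots,k_n^2]$, and let $\tU$ be the subalgebra generated by $U^-$, $K$ and $\tU^+$. By \eqref{eq:boson} and the triangular decomposition of $U$, multiplication gives
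\begin{equation}\label{eq:tri}
U^-\otimes K\otimes\tU^+\ \cong\ \tU\ \cong\ \tU^+\otimes K\otimes U^-.
\end{equation}
Sending all $E_i$ and $k_i^2$ to $0$ in the first (resp.\ second) decomposition defines a projection $\pi_-$ (resp.\ $\pi_+$) from $\tU$ to $U^-$. Its kernel is the left (resp.\ right) ideal generated by the $E_i$ and $k_i^2$. Both projections preserve weights, so they extend to maps $\tU^\downarrow\to\hU$, and
\begin{equation}\label{eq:pilin}
\pi_-(uy)=u\,\pi_-(y),\qquad\pi_+(yu)=\pi_+(y)\,u\qquad(u\in\hU,\ y\in\tU^\downarrow).
\end{equation}
For $\beta=\sum_{i=0}^nm_i\alpha_i$ put $\kappa_\beta=\prod_i(q_i-q_i^{-1})^{m_i}$, and let $\kappa=\kappa_\delta$.

\begin{lem}\label{lem:pi}
Let $u\in\hU$.
\begin{enumerate}
\item $\pi_-(E_{i_1}\cdots E_{i_m}u)=\rho(e_{i_1}\cdots e_{i_m})u$.
\item $\kappa_\beta\,\pi_+(u\,b^*)=\rho(b)u$ for $b\in k_\beta^{-1}U^+_\beta$.
\end{enumerate}
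In particular, $\pi_-(yu)$ and $\pi_+(uy)$ lie in $\rho(\Ub)u$ for all $y\in\tU^+$.
\end{lem}

\begin{proof}
We may assume $u\in U^-$. By \eqref{eq:boson}, $\pi_-(E_iu)=e_i'(u)$. This gives (1), since $\ker\pi_-$ is a left ideal.

Applying \eqref{eq:boson} to $k_i^{-1}uk_i$, we get $\pi_+(uE_i)=-\rho(e_ik_i^{-1})u$. Now
\[
(k_i^{-1}e_i)^*=-q_i^{-2}(q_i-q_i^{-1})^{-1}E_i,\qquad k_i^{-1}e_i=q_i^{-2}e_ik_i^{-1},
\]
so (2) holds for $b=k_i^{-1}e_i$. Products of these elements span $k_\beta^{-1}U_\beta^+$, and $\ker\pi_+$ is a right ideal. Hence (2) holds in general.
\end{proof}

\subsection{Unipotent quantum coordinate ring $U_q^-(w)$}
Let $w=s_{i_1}\cdots s_{i_\ell}\tau\in\widetilde W$ be a reduced expression, with $\tau\in\mc T$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ enumerate $\Delta^+(w)$, and the root vectors are $F(\beta_k)=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})$. The monomials $F(\beta_1)^{c_1}\cdots F(\beta_\ell)^{c_\ell}$ form a basis of a subalgebra $U_q^-(w)$ of $U^-$, which does not depend on the reduced expression (see \cite[Section 4]{Ki1}).

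The next lemma is essentially known (cf.\ \cite{Ki2,Ta}). We include its short proof.

\begin{lem}\label{lem:Uw}
For $w\in\widetilde W$ and $0\le i\le n$, the following hold.
\begin{enumerate}
\item $T_w^{-1}(U_q^-(w))\subset\tU^+$.
\item $T_w(\tU^+)\subset U_q^-(w)\,\tU^+\,\cap\,\tU^+\,U_q^-(w)$.
\item If $w\alpha_i\in\Delta^-$, then $T_w(E_i)$ is a non-zero multiple of $F(\beta_\ell)$ for a suitable reduced expression.
\item $U_q^-(w)$ is stable under $e_i'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $T_\tau$ preserves $\tU^+$ and permutes the $E_i$, we may assume $w\in W$.

(1) We have $T_w^{-1}F(\beta_k)=-T_{i_\ell}^{-1}\cdots T_{i_{k+1}}^{-1}(e_{i_k}k_{i_k})$, which lies in $\tU^+$ by (T1).

(2) We have $T_j(E_j)=q_j^2(q_j-q_j^{-1})f_j$. By (T2) it follows that $T_j(\tU^+)$ is contained in both $\bk[f_j]\,\tU^+$ and $\tU^+\bk[f_j]$. Write $w=w's_{i_\ell}$. Then $T_w(\tU^+)$ is contained in both $\bk[F(\beta_\ell)]\,T_{w'}(\tU^+)$ and $T_{w'}(\tU^+)\,\bk[F(\beta_\ell)]$. As $U_q^-(w')\subset U_q^-(w)$, induction on $\ell$ gives the claim.

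(3) Take a reduced expression ending in $s_i$, and use the above formula for $T_i(E_i)$.

(4) Suppose that $w^{-1}\alpha_i\in\Delta^-$, and take $i_1=i$. Each basis monomial has the form $f_i^cv$ with $v\in U_q^-(w)\cap T_i(U^-)$. Since $e_i'(v)=0$, the claim follows from \eqref{eq:Leibniz}.

Suppose that $w^{-1}\alpha_i\in\Delta^+$. Then $E_i\in T_w(\tU^+)$ by (T1). For $u\in U_q^-(w)$, parts (1) and (2) give $E_iu\in U_q^-(w)\tU^+$. Hence $e_i'(u)=\pi_-(E_iu)\in U_q^-(w)$.
\end{proof}

\subsection{$\Ub$-action on $U_q^-(\lambda)$}
For $\lambda\in\Lambda_+$ put
\[
U_q^-(\lambda)=U_q^-(t_{-\lambda}),\qquad Y_\lambda=T_{t_{-\lambda}}.
\]
By the additivity of lengths, $Y_\lambda Y_\mu=Y_{\lambda+\mu}$ and $U_q^-(\lambda)\subset U_q^-(\lambda+\mu)$ for $\lambda,\mu\in\Lambda_+$. The aim of this subsection is the following theorem, in which $\sx_P$ is the element defined by \eqref{eq:xP} below.

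\begin{thm}\label{thm:main-1}
Let $\lambda\in\Lambda_+$ and $P,R\in\mc P_\lambda$. Then $\sx_P,\sx_R\in U_q^-(\lambda)$, and the operators
\begin{equation}\label{eq:action}
\sk_i(u)=k_iuk_i^{-1}\quad(0\le i\le n),\qquad
\se_i(u)=\begin{cases}e_i'(u)&\text{if }i\in I,\\ e_0'(u)+\sk_0(u)\,\sx_P-\sx_R\,u&\text{if }i=0,\end{cases}
\end{equation}
make $U_q^-(\lambda)$ a $\Ub$-module in $\mc O$. We denote it by $U_q^-(\lambda)_{P,R}$.
\end{thm}

For $i\in I$ and $m\in\Z$, put
\begin{equation}\label{eq:y}
\sy_{i,m}=\kappa^{-md_i}(x^-_{i,-m})^*=\big(o(i)\kappa^{-d_i}\big)^mY_{\omega_i}^m(f_i),
\end{equation}
where the second equality follows from (T1). This element has weight $-\alpha_i-md_i\delta$. Let $\mc N$ be the subalgebra of $U$ generated by all $\sy_{i,m}$.

\begin{lem}\label{lem:N}
Let $\lambda\in\Lambda_+$.
\begin{enumerate}
\item $Y_\lambda(\sy_{i,m})=(o(i)\kappa^{d_i})^{\lambda_i}\,\sy_{i,m+\lambda_i}$. In particular, $Y_\lambda(\mc N)=\mc N$.
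\item $\sy_{i,m}\in U_q^-((m+1)\omega_i)$ for $m\ge0$, and $\sy_{i,m}\in\tU^+$ for $m<0$.
\item $U_q^-(\lambda)\subset\mc N$ and $E_0\in\mc N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $Y_{\omega_j}$ commute, and $Y_{\omega_j}(f_i)=f_i$ for $j\neq i$ by (T1).

(2) By \eqref{eq:inv}, $t_{-\omega_i}$ has a reduced expression beginning with $s_i$. For $m\ge0$, it follows that $Y_{\omega_i}^m(f_i)$ is a root vector for $t_{-(m+1)\omega_i}=t_{-m\omega_i}t_{-\omega_i}$. For $m<0$, apply Lemma \ref{lem:Uw}(1) to $f_i\in U_q^-(|m|\omega_i)$.

(3) Let $U^-_\infty=\bigcup_{\mu\in\Lambda_+}U_q^-(\mu)$. Let $\Delta_\infty$ be the set of $\beta\in\Delta^+$ with $\ov\beta\in\mathring Q_+\setminus\{0\}$, and let $\mf n_\infty=\bigoplus_{\beta\in\Delta_\infty}\g_{-\beta}$. By \eqref{eq:inv}, $U^-_\infty$ and $U(\mf n_\infty)$ have the same finite dimension in each weight.

We claim that the Lie algebra $\mf n_\infty$ is generated by the $\g_{-\alpha_i-md_i\delta}$ with $i\in I$ and $m\ge0$. Let $\beta\in\Delta_\infty$ be such that $\ov\beta$ is not a simple root. Since $(\beta,\ov\beta)>0$, we have $(\beta,\alpha_i)>0$ for some $i\in I$. By $\mf{sl}_2$-theory, $\beta-\alpha_i$ is a root and $\g_{-\beta}=[\g_{-\alpha_i},\g_{-\beta+\alpha_i}]$. As $\beta-\alpha_i\in\Delta_\infty$, the claim follows by induction on the height of $\ov\beta$.

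By the claim and (T3), the subalgebra generated by the $\sy_{i,m}$ with $m\ge0$ has, in each weight, at least the dimension of $U(\mf n_\infty)$. It is contained in $U^-_\infty$ by (2), so it equals $U^-_\infty$. Thus $U_q^-(\lambda)\subset\mc N$.

Finally, take $0\neq\mu\in\Lambda_+$. Then $t_{-\mu}(\alpha_0)=\alpha_0-\langle\mu,\theta\rangle\delta$ is negative. By Lemma \ref{lem:Uw}(3), $Y_\mu(E_0)\in U_q^-(\mu)\subset\mc N$, and so $E_0\in\mc N$ by (1).
\end{proof}

\begin{lem}\label{lem:h}
There are elements $\sh_{i,k}$ $(i\in I,\ k\in\Z\setminus\{0\})$ of weight $-kd_i\delta$ such that
\begin{enumerate}
\item $\sh_{i,k}\in U^-$ for $k>0$, and $\sh_{i,k}\in\tU^+$ for $k<0$;
\item $[\sh_{i,k},\sh_{j,k'}]=0$ if $kk'>0$;
\item $[\sh_{i,k},\sy_{j,m}]=\delta_{ij}\,\sy_{i,m+k}$;
\item $e_j'(\sh_{i,k})=0$ for $j\in I$ and $k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H'_{i,l}=H_{i,l}^*\in U^-$ for $l<0$, and $H'_{i,l}=C^lH_{i,l}^*\in\tU^+$ for $l>0$. Applying $*$ to Theorem \ref{thm:Dr}(2), we obtain
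\[
[H'_{i,l},\sy_{j,m}]=\kappa^{-l}\,b_{ij}(l)\,\sy_{j,m-l/d_j}\qquad(j\in I_l),
\]
and the bracket is $0$ for $j\notin I_l$. Let $l=-kd_i$. By Theorem \ref{thm:Dr}(3), a unique linear combination $\sh_{i,k}$ of the $H'_{j,l}$ $(j\in I_l)$ satisfies (3). Then (1) and (2) are clear.

To prove (4), let $l<0$ and $j\in I$. The bracket $[H_{i,l},e_j]$ is $0$ if $j\notin I_l$, and is a multiple of $C^lx^+_{j,l/d_j}$ otherwise. In the second case $x^+_{j,l/d_j}=\pm T_w(e_j)$ for a translation $w$ with $w\alpha_j=\alpha_j+l\delta\in\Delta^-$. Lemma \ref{lem:Uw}(3) then shows that $C^lx^+_{j,l/d_j}\in k_j^{-1}U^-$. Applying $*$, we get $[e_j,H'_{i,l}]\in k_jU^-$, that is, $[E_j,H'_{i,l}]\in k_j^2U^-$. Now \eqref{eq:boson} and \eqref{eq:tri} give $e_j'(H'_{i,l})=0$.
\end{proof}

For $\Psi\in\mc G$, write $\log\Psi_i(z)=\sum_{k>0}c_{i,k}z^k$ and define
\[
\Gamma_\Psi=\exp\Big(\sum_{i\in I,\,k>0}c_{i,k}\,\sh_{i,k}\Big)\in\hU.
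\]
By Lemma \ref{lem:h}, $\Gamma_{\Psi\Psi'}=\Gamma_\Psi\Gamma_{\Psi'}$, the element $\Gamma_\Psi$ commutes with all $k_i$, and
\begin{equation}\label{eq:conj}
e_j'(\Gamma_\Psi)=0\quad(j\in I),\qquad
\Gamma_\Psi\,\sy_{i,m}\,\Gamma_\Psi^{-1}=\sum_{s\ge0}\Psi_{i,s}\,\sy_{i,m+s}\quad\text{in }U^\downarrow.
\end{equation}
For $P\in\mc P$ the last sum is finite. Hence $\sigma_P(y)=\Gamma_Py\Gamma_P^{-1}$ is an algebra endomorphism of $\mc N$. Since $E_0\in\mc N$, we may define
\begin{equation}\label{eq:xP}
\sx_P=E_0-\sigma_P(E_0).
\end{equation}
Concretely, one writes $E_0$ as a polynomial in the $\sy_{i,m}$, and $\sigma_P$ replaces each $\sy_{i,m}$ by $\sum_sP_{i,s}\sy_{i,m+s}$. Note that $\sx_P$ has classical weight $-\theta$, does not depend on $\lambda$, and vanishes for $P=1$.

The following lemma is the central step of the paper.

\begin{lem}\label{lem:key}
Let $P\in\mc P$ and $\lambda=\deg P$. For homogeneous $y\in\mc N\cap\tU^+$, we have
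\[
\sigma_P(y)=c\,Y_\lambda(y+y'),
\]
where $c\in\bk^\times$, and $y'\in\tU^+$ is a finite sum of homogeneous elements with the same classical weight as $y$ and with larger degree.
\end{lem}

\begin{proof}
Let $\check P_i(z)=P_{i,\lambda_i}^{-1}z^{\lambda_i}P_i(z^{-1})$, a polynomial with constant term $1$. Write $\log\check P_i(z)=\sum_{k>0}\check c_{i,k}z^k$, and put
\[
\check\Gamma=\exp\Big(\sum_{i\in I,\,k>0}\check c_{i,k}\,\sh_{i,-k}\Big)\in(\tU^+)^\uparrow.
\]
Let $\check\sigma$ be conjugation by $\check\Gamma$ in $U^\uparrow$. By Lemma \ref{lem:h},
\[
\check\sigma(\sy_{i,m})=P_{i,\lambda_i}^{-1}\sum_{s=0}^{\lambda_i}P_{i,s}\,\sy_{i,m+s-\lambda_i}.
\]
Thus $\check\sigma$ restricts to an algebra endomorphism of $\mc N$. By Lemma \ref{lem:N}(1),
\[
\sigma_P(\sy_{i,m})=\gamma_i\,Y_\lambda\check\sigma(\sy_{i,m}),\qquad\gamma_i=P_{i,\lambda_i}\big(o(i)\kappa^{d_i}\big)^{-\lambda_i}\in\bk^\times.
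\]
If $y$ has classical weight $-\sum_im_i\alpha_i$, then it is a combination of monomials with exactly $m_i$ factors of the form $\sy_{i,m}$ for each $i$. Therefore $\sigma_P(y)=c\,Y_\lambda\check\sigma(y)$ with $c=\prod_i\gamma_i^{m_i}$.

Since $y\in\tU^+$, the element $\check\sigma(y)=\check\Gamma y\check\Gamma^{-1}$ lies in $\mc N\cap(\tU^+)^\uparrow\subset\tU^+$. All components of $\check\Gamma^{\pm1}-1$ have classical weight $0$ and positive degree. Hence $y'=\check\sigma(y)-y$ has the stated form.
\end{proof}

\begin{prop}\label{prop:x}
For $P\in\mc P$, we have $\sx_P\in U_q^-(\deg P)$ and
\begin{equation}\label{eq:dGamma}
e_0'(\Gamma_P)=\sx_P\,\Gamma_P,\qquad e_0'(\Gamma_P^{-1})=-\Gamma_P^{-1}\,\sx_P.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=\deg P$. By Lemma \ref{lem:key} with $y=E_0$ and Lemma \ref{lem:Uw}(2), we have $\sx_P\in U_q^-(\lambda)\tU^+$. On the other hand, \eqref{eq:boson} gives
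\[
\sx_P=(E_0\Gamma_P-\Gamma_PE_0)\Gamma_P^{-1}=e_0'(\Gamma_P)\Gamma_P^{-1}-k_0^2\,e_0''(\Gamma_P)\Gamma_P^{-1}.
\]
We compare the two descriptions in each degree, using the first decomposition in \eqref{eq:tri}. The term containing $k_0^2$ must vanish, and $\sx_P=e_0'(\Gamma_P)\Gamma_P^{-1}$ must lie in $U_q^-(\lambda)$. The second identity in \eqref{eq:dGamma} follows by applying $e_0'$ to $\Gamma_P^{-1}\Gamma_P=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-1}]
By Proposition \ref{prop:x} and Lemma \ref{lem:Uw}(4), the operators \eqref{eq:action} preserve $U_q^-(\lambda)$. Consider the injective map
\begin{equation}\label{eq:iota}
\iota:U_q^-(\lambda)\longrightarrow\hU,\qquad\iota(u)=\Gamma_R^{-1}\,u\,\Gamma_P.
\end{equation}
By \eqref{eq:Leibniz}, \eqref{eq:conj} and \eqref{eq:dGamma}, we have $\iota\,\se_i=\rho(e_i)\,\iota$ and $\iota\,\sk_i=\rho(k_i)\,\iota$ for $0\le i\le n$. Hence \eqref{eq:action} defines a representation, and $\iota$ is a homomorphism.

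There are finitely many root vectors, and their classical weights lie in $-\mathring Q_+\setminus\{0\}$ by \eqref{eq:inv}. So the module belongs to $\mc O$, and its zero weight space is $\bk1$.
\end{proof}

\section{Realization of prefundamental representations}\label{sec:real}

\subsection{Highest $\ell$-weight of $\Gamma_\Psi$}

\begin{prop}\label{prop:lwt}
Let $\Psi\in\mc G$. Then $\Gamma_\Psi$ is the unique highest $\ell$-weight vector of $\ell$-weight $\Psi$ in $\hU$ with constant term $1$. For $i\in I$ and $m>0$, we have
\begin{equation}\label{eq:xminus}
(q_i-q_i^{-1})\,\rho(x^-_{i,m})\Gamma_\Psi=\sum_{s\ge m}\Psi_{i,s}\,\sy_{i,s-m}\,\Gamma_\Psi.
\end{equation}
\end{prop}

\begin{proof}
Put $\beta=md_i\delta-\alpha_i$. By \eqref{eq:y} and Lemma \ref{lem:N}(2), $(x^-_{i,m})^*=\kappa^{-md_i}\sy_{i,-m}$ lies in $\tU^+$, so $x^-_{i,m}\in k_\beta^{-1}U^+_\beta$. Since $\kappa_\beta=\kappa^{md_i}(q_i-q_i^{-1})^{-1}$, Lemma \ref{lem:pi}(2) shows that the left side of \eqref{eq:xminus} is $\pi_+(\Gamma_\Psi\sy_{i,-m})$. By \eqref{eq:conj} and \eqref{eq:pilin}, this equals $\sum_{s\ge0}\Psi_{i,s}\,\pi_+(\sy_{i,s-m})\Gamma_\Psi$. Now \eqref{eq:xminus} follows from Lemma \ref{lem:N}(2).

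We have $e_i'(\sy_{i,0})=e_i'(f_i)=1$. For $k>0$, Lemma \ref{lem:h} gives
\[
e_i'(\sy_{i,k})=e_i'(\sh_{i,k}f_i-f_i\sh_{i,k})=\sh_{i,k}-\sh_{i,k}=0.
\]
Also $e_j'(\Gamma_\Psi)=0$ for $j\in I$. Applying $e_i'$ to \eqref{eq:xminus} and using \eqref{eq:psi}, we obtain $\rho(\psi^+_{i,m})\Gamma_\Psi=\Psi_{i,m}\Gamma_\Psi$. So $\Gamma_\Psi$ is a highest $\ell$-weight vector of $\ell$-weight $\Psi$.

Suppose that $v\neq0$ is the difference of two such vectors with constant term $1$. Then $v$ is a highest $\ell$-weight vector of classical weight $0$, and $\vep(v)=0$. By (O1), $\vep$ vanishes on $\rho(\Ub)v$. This contradicts \eqref{eq:perfect}.
\end{proof}

\subsection{Realization of $L^\pm_{r,a}$}
We can now prove the main theorem.

\begin{thm}\label{thm:main-2}
Let $\g$ be of any affine type, let $\lambda\in\Lambda_+$, and let $P,R\in\mc P_\lambda$.
\begin{enumerate}
\item The module $U_q^-(\lambda)_{P,R}$ has a unique simple submodule. It is generated by $1$ and is isomorphic to $L(P/R)$.
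\item If $\deg P=\lambda$, then
\[
U_q^-(\lambda)_{P,1}\cong L(P),\qquad U_q^-(\lambda)_{1,P}\cong L(P^{-1}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The embedding \eqref{eq:iota} sends $1$ to $\Gamma_{P/R}$. By Proposition \ref{prop:lwt}, $1$ is a highest $\ell$-weight vector of $\ell$-weight $P/R$. Let $M$ be a non-zero submodule. By \eqref{eq:perfect}, some $u\in M$ satisfies $\vep(\iota(u))\neq0$. The component of $u$ of classical weight $0$ is then a non-zero scalar, and it belongs to $M$. So every non-zero submodule contains $1$, which proves (1).

(2) By (1), it suffices to show that $1$ generates each of the two modules. Consider the subspaces
\[
V_\pm=\pi_\pm\,\sigma_P(\mc N\cap\tU^+).
\]

\emph{Step 1.} We show that $U_q^-(\lambda)\subset V_\pm$. Let $u\in U_q^-(\lambda)$ be homogeneous. By Lemmas \ref{lem:Uw}(1) and \ref{lem:N}, the homogeneous element $y=Y_\lambda^{-1}(u)$ lies in $\mc N\cap\tU^+$. Lemma \ref{lem:key} gives
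\[
\pi_\pm\sigma_P(y)=c\,(u+u'),\qquad u'=\pi_\pm Y_\lambda(y'),\quad c\neq0.
\]
By Lemma \ref{lem:Uw}(2), $u'\in U_q^-(\lambda)$. On a fixed classical weight, $Y_\lambda$ shifts the degree by a constant. Hence every component of $u'$ has larger degree than $u$. All degrees in $U_q^-(\lambda)$ are at most $0$, so descending induction on the degree shows that $u\in V_\pm$.

\emph{Step 2.} For $y\in\mc N\cap\tU^+$ we have $\Gamma_Py=\sigma_P(y)\Gamma_P$ and $y\Gamma_P^{-1}=\Gamma_P^{-1}\sigma_P(y)$. By \eqref{eq:pilin},
\[
\pi_+(\Gamma_Py)=\pi_+(\sigma_P(y))\,\Gamma_P,\qquad
\pi_-(y\Gamma_P^{-1})=\Gamma_P^{-1}\,\pi_-(\sigma_P(y)).
\]
By Lemma \ref{lem:pi}, these elements lie in the submodules generated by $\Gamma_P$ and by $\Gamma_P^{-1}$, respectively. By Step 1, those submodules contain $U_q^-(\lambda)\Gamma_P$ and $\Gamma_P^{-1}U_q^-(\lambda)$, which are the images of the two modules under \eqref{eq:iota}.
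\end{proof}

\begin{cor}\label{cor:pref}
Let $\g$ be of any affine type, $r\in I$ and $a\in\bk^\times$, and put $\sx_{r,a}=\sx_{P^{r,a}}$. Let $k_i$ act on $U_q^-(\omega_r)$ by conjugation, and let $e_i$ act by $e_i'$ for $i\in I$. Then
\[
U_q^-(\omega_r)\cong
\begin{cases}
L^+_{r,a}&\text{if $e_0$ acts by }u\mapsto e_0'(u)+k_0uk_0^{-1}\,\sx_{r,a},\\
L^-_{r,a}&\text{if $e_0$ acts by }u\mapsto e_0'(u)-\sx_{r,a}\,u.
\end{cases}
\]
\end{cor}

\begin{cor}\label{cor:all}
Up to tensoring with a one-dimensional module, every simple object of $\mc O$ is the socle of some $U_q^-(\lambda)_{P,R}$.
\end{cor}

\begin{proof}
By (O2), we may write its highest $\ell$-weight as $P/R$ with $P,R\in\mc P$. Take $\lambda_i=\max(\deg P_i,\deg R_i)$ in Theorem \ref{thm:main-2}(1).
\end{proof}

\begin{rem}
Theorem \ref{thm:main-2}(2) and the PBW basis give, in all affine types,
\[
{\rm ch}\,L(P^{\pm1})=\prod_{\beta\in\Delta^+(t_{-\lambda})}\frac1{1-e^{-\ov\beta}}\qquad(\lambda=\deg P).
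\]
In untwisted types, \eqref{eq:inv} turns this into $\prod_\alpha(1-e^{-\alpha})^{-\langle\lambda,\alpha\rangle}$, where $\alpha$ runs over the positive finite roots. This is the formula conjectured in \cite{MY} and proved in \cite{Le} (apart from some nodes of $E_8^{(1)}$) and \cite{Ne2}. For twisted prefundamental representations it was derived in \cite{Ja} by folding.
\end{rem}

\subsection{Uniqueness of the action}
We show that the elements $\sx_P$ account for all one-sided actions of the form \eqref{eq:action}.

\begin{thm}\label{thm:main-3}
Let $\lambda\in\Lambda_+$, and let $x\in U_q^-(\lambda)$ have classical weight $-\theta$. Keep $\sk_i$ $(0\le i\le n)$ and $\se_i$ $(i\in I)$ as in \eqref{eq:action}, and put either
\[
{\rm(a)}\ \ \se_0(u)=e_0'(u)+\sk_0(u)\,x,\qquad\text{or}\qquad{\rm(b)}\ \ \se_0(u)=e_0'(u)-x\,u.
\]
These operators define a $\Ub$-module structure on $U_q^-(\lambda)$ if and only if $x=\sx_P$ for some $P\in\mc P_\lambda$. In this case $P$ is unique.
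\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:main-1}. The uniqueness of $P$ holds because the vector $1$ has $\ell$-weight $P^{\pm1}$.

Suppose that the operators define a module $M$. By \eqref{eq:perfect}, for each $v\in M$ there is a unique $\Phi(v)\in\hU$ such that
\[
\vep(\rho(b)\Phi(v))=\vep(bv)\qquad\text{for all }b\in\Ub.
\]
By uniqueness, $\Phi$ is $\Ub$-linear. The vector $1$ spans the zero weight space of $M$, so it is a highest $\ell$-weight vector of some $\ell$-weight $\Psi\in\mc G$. Proposition \ref{prop:lwt} gives $\Phi(1)=\Gamma_\Psi$.

\emph{Case} (a). Checking on generators, we see that $b(uv)=\sum\rho(b_{(1)})(u)\,(b_{(2)}v)$ for $u,v\in U_q^-(\lambda)$, where $\Delta(b)=\sum b_{(1)}\otimes b_{(2)}$. The same rule holds in $\hU$, and $\vep$ is multiplicative. Hence $\Phi(uv)=u\,\Phi(v)$, and $\Phi(M)=U_q^-(\lambda)\Gamma_\Psi$. Put $P=\Psi$. Since $\Phi(M)$ is a submodule, \eqref{eq:xminus} with $m=1$ gives
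\begin{equation}\label{eq:trunc}
\sum_{s\ge1}P_{i,s}\,\sy_{i,s-1}\in U_q^-(\lambda)\qquad(i\in I).
\end{equation}
By \eqref{eq:inv}, $-\alpha_i-md_i\delta$ is not a weight of $U_q^-(\lambda)$ for $m\ge\lambda_i$. So $P\in\mc P_\lambda$. Finally, $x\Gamma_P=\Phi(\se_01)=e_0'(\Gamma_P)=\sx_P\Gamma_P$.

\emph{Case} (b). Now $b(vu)=\sum(b_{(1)}v)\,\rho(b_{(2)})(u)$, so $\Phi(u)=\Gamma_P^{-1}u$ with $P=\Psi^{-1}$. The submodule $\Phi(M)$ contains
\[
\pi_-(\sy_{i,-1}\Gamma_P^{-1})=\Gamma_P^{-1}\sum_{s\ge1}P_{i,s}\,\sy_{i,s-1}.
\]
Thus \eqref{eq:trunc} holds again, and $P\in\mc P_\lambda$. Finally, $-\Gamma_P^{-1}x=e_0'(\Gamma_P^{-1})=-\Gamma_P^{-1}\sx_P$.
\end{proof}

\section{Explicit form of the action on $L^\pm_{r,a}$}\label{sec:explicit}

\subsection{The element $\sx_{r,a}$}
Recall that $n_r$ is the coefficient of $\alpha_r$ in $\theta$. The only simple root that $t_{-\omega_r}$ makes negative is $\alpha_0$. So the last root vector $F(\beta_\ell)$ of $t_{-\omega_r}$ does not depend on the reduced expression, and $\beta_\ell=\theta+(n_rd_r-1)\delta$.

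\begin{prop}\label{prop:shape}
We have $\sx_{r,a}=\sum_{k=1}^{n_r}a^k\,\sx_r^{(k)}$, where $\sx_r^{(k)}\in U_q^-(\omega_r)$ is independent of $a$ and has weight $\alpha_0-kd_r\delta$. The term $\sx_r^{(n_r)}$ is a non-zero multiple of $F(\beta_\ell)$. Moreover, with $\sh=-\sum_{k>0}a^k\sh_{r,k}/k$,
\begin{equation}\label{eq:closed}
\sx_{r,a}=\sum_{j\ge0}\frac{({\rm ad}\,\sh)^j}{(j+1)!}\,e_0'(\sh),
\end{equation}
where all terms of order greater than $n_r$ in $a$ cancel.
\end{prop}

\begin{proof}
The element $E_0$ is a combination of monomials in the $\sy_{i,m}$ with exactly $n_r$ factors having $i=r$. The map $\sigma_{P^{r,a}}$ replaces each such factor by $\sy_{r,m}-a\,\sy_{r,m+1}$ and fixes the others. This gives the first assertion. By Lemma \ref{lem:N}(1), the coefficient of $a^{n_r}$ is a non-zero multiple of $Y_{\omega_r}(E_0)$, so Lemma \ref{lem:Uw}(3) gives the second.

Since $\sh$ commutes with $k_0$, the map $e_0'$ obeys the ordinary Leibniz rule on powers of $\sh$. Thus \eqref{eq:closed} is the usual formula for the derivative of an exponential, applied to $\sx_{r,a}=e_0'(e^{\sh})e^{-\sh}$.
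\end{proof}

\begin{rem}\label{rem:compare}
The nodes treated in \cite{JKP1,JKP2,Ja} are exactly those with $n_rd_r=1$. For these, all roots in \eqref{eq:inv} have degree $0$, so $e_0'$ vanishes on $U_q^-(\omega_r)$. Also $\sx_{r,a}$ is a non-zero multiple of $aF(\theta)$. Hence Corollary \ref{cor:pref} recovers those realizations, up to the normalization of $a$.

The identities \eqref{eq:dGamma} answer a question raised in \cite[Section 4.4]{JKP1}: they explain why right and left multiplication by one element give $L^+$ and $L^-$, with opposite parameters. At the other nodes, the multiplication operator studied in \cite{JKP2} corresponds to the last term of $\sx_{r,a}$ alone.
\end{rem}

\subsection{Type $A_1^{(1)}$}
Here $Y_{\omega_1}=T_1T_\tau$, where $\tau$ exchanges the two nodes, and $U_q^-(\omega_1)=\bk[f_1]$. By \eqref{eq:y}, $\sy_{1,-1}=\eta E_0$ with $\eta=o(1)q^{-2}(q-q^{-1})$. Hence $\sx_{1,a}=\eta^{-1}af_1$, in agreement with the constant found in \cite{JKP1}. For $P=1-az$ and $R=1-a'z$ we get
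\[
\se_0(f_1^m)=\eta^{-1}(aq^{2m}-a')\,f_1^{m+1}.
\]
When $a'=aq^{2m}$, the socle has dimension $m+1$. So $U_q^-(\lambda)_{P,R}$ need not be simple when both $P$ and $R$ are non-trivial. We do not determine in general when it is.

\subsection{Type $C_2^{(1)}$}
Take the non-cominuscule node $r=1$. Then $q_1=q$, $q_0=q_2=q^2$, $\theta=2\alpha_1+\alpha_2$ and $t_{-\omega_1}=s_1s_2s_1s_0$. The roots $\beta_k$ are $\alpha_1$, $\theta$, $\alpha_1+\alpha_2$, $\theta+\delta$. Put
\[
p=\frac{f_2f_1-q^2f_1f_2}{1-q^4},\qquad v=\frac{f_1p-q^2pf_1}{1-q^2}.
\]
By \eqref{eq:Leibniz}, $e_1'p=0$, $e_2'p=f_1$, $e_1'v=p$ and $e_2'v=0$. The element $v$ commutes with $f_1$ and $p$. The weight spaces of $U_q^-(\omega_1)$ of weights $-\theta$ and $-2\theta$ have bases $\{f_1p,v\}$ and $\{f_1^2p^2,f_1pv,v^2\}$. On them, the kernel of $e_2'$ is spanned by $v$ and by $v^2$, respectively.

The root vector $F(\theta+\delta)=T_1T_2T_1(f_0)=T_2T_1T_2T_1(f_0)$ is killed by $e_1'$ and $e_2'$. Since $e_0'$ commutes with $e_2'$, it has a unique multiple $g$ with $e_0'g=v^2$. The relation $\se_2\se_0=\se_0\se_2$ gives $e_2'(\sx_{1,a})=0$, so $\sx_{1,a}=cv+c'g$ with $c'\neq0$ by Proposition \ref{prop:shape}. In $L^+_{1,a}$, the Serre relation $\se_1\se_0^2(1)=(q^2+q^{-2})\se_0\se_1\se_0(1)$ reads
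\[
c'(1+q^{-2})\,pv+c\,(q^2\sx_{1,a}\,p-p\,\sx_{1,a})=0.
\]
Taking the part of degree $0$, we find
\[
\sx_{1,a}=c\,v+\frac{1-q^2}{1+q^{-2}}\,c^2g,
\]
where $c/a$ is a non-zero constant.

\subsection{Type $A_2^{(2)}$}
Here $q_1=q$, $q_0=q^4$, $\theta=2\alpha_1$ and $t_{-\omega_1}=s_1s_0$. Put $f=f_1$, and let $g$ be the multiple of $T_1(f_0)$ with $e_0'g=f^4$. Then $e_1'g=0$ and $gf=q^{-4}fg$, and the $f^lg^m$ $(l,m\in\Z_+)$ form a basis of $U_q^-(\omega_1)$. Write $\sx_{1,a}=cf^2+c'g$. As above, the relation $\se_1\se_0^2(1)=(q^4+q^{-4})\se_0\se_1\se_0(1)$ gives
\[
c'=\frac{1-q^4}{1+q^{-4}}\,c^2,
\]
where $c/a$ is a non-zero constant. Let $[m]_t=(t^m-t^{-m})/(t-t^{-1})$. On both $L^+_{1,a}$ and $L^-_{1,a}$, we have $\se_1(f^lg^m)=q^{1-l}[l]_q\,f^{l-1}g^m$. The action of $e_0$ is
\[
\se_0(f^lg^m)=q^{4(l-m+1)}[m]_{q^4}\,f^{l+4}g^{m-1}+
\begin{cases}
q^{4l}c\,f^{l+2}g^m+q^{4l+8m}c'\,f^lg^{m+1}&\text{on }L^+_{1,a},\\
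-c\,f^{l+2}g^m-q^{-4l}c'\,f^lg^{m+1}&\text{on }L^-_{1,a}.
\end{cases}
\]

\begin{thebibliography}{99}

\bibitem{Be} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem{Da1} I. Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 661--733.

\bibitem{Da2} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 131--171; arXiv:1407.0341.

\bibitem{FH} E. Frenkel, D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem{HJ} D. Hernandez, M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

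\bibitem{Ja} I.-S. Jang, \emph{Unipotent quantum coordinate ring and minuscule prefundamental representations: twisted case}, arXiv:2512.02946.

\bibitem{JKP1} I.-S. Jang, J.-H. Kwon, E. Park, \emph{Unipotent quantum coordinate ring and prefundamental representations for types $A_n^{(1)}$ and $D_n^{(1)}$}, arXiv:2103.05894.

\bibitem{JKP2} I.-S. Jang, J.-H. Kwon, E. Park, \emph{Unipotent quantum coordinate ring and cominuscule prefundamental representations}, arXiv:2406.02870.

\bibitem{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kas} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{Ki1} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem{Ki2} Y. Kimura, \emph{Remarks on quantum unipotent subgroups and the dual canonical basis}, Pacific J. Math. \textbf{286} (2017), 125--151.

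\bibitem{Le} C.-h. Lee, \emph{Product formula for the limits of normalized characters of Kirillov--Reshetikhin modules}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem{MY} E. Mukhin, C. A. S. Young, \emph{Affinization of category $\mc O$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.

\bibitem{Ne1} A. Negu\c{t}, \emph{Category $\mc O$ for quantum loop algebras}, arXiv:2501.00724.

\bibitem{Ne2} A. Negu\c{t}, \emph{Characters of quantum loop algebras}, arXiv:2503.17518.

\bibitem{NW} A. Negu\c{t}, K. Wang, \emph{Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.

\bibitem{Ta} T. Tanisaki, \emph{Modules over quantized coordinate algebras and PBW-bases}, J. Math. Soc. Japan \textbf{69} (2017), 1105--1156.

\bibitem{Wa} K. Wang, \emph{$Q\widetilde Q$-systems for twisted quantum affine algebras}, Comm. Math. Phys. \textbf{400} (2023), 1137--1179.

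\bibitem{Zh} H. Zhang, \emph{Theta series for quantum loop algebras and Yangians}, arXiv:2307.04043.

\end{thebibliography}

\end{document}
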